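# Efficient censored peaks-over-threshold inference in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censored likelihood is the preferred way to fit Brown–Resnick and Hüsler–Reiss models to threshold exceedances, because it ignores the values of non-extreme components. However, it needs normal probabilities whose dimension grows with the number of sites. Score matching avoids these integrals by giving up exact censoring. We show that this trade-off is unnecessary. For spatial models with a Hölder-continuous semi-variogram, we construct an exact likelihood that retains a fraction $1-\varepsilon$ of the censored Fisher information for every parameter. With high probability, its normal probabilities have dimension bounded independently of the number of sites. For an arbitrary semi-variogram matrix, we construct a closed-form unbiased estimating function of the censored data that involves no integral at all. Its efficiency is at least $c(1+w)^{-8}$, where $c$ is universal and $w$ is the expected maximum of the underlying Gaussian vector. Both methods accept general increasing risk functionals.

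## 1 Introduction

Asymptotic models for spatial extremes describe the large components of an event, and fitting them to the small components causes bias. The standard remedy is censoring (Wadsworth and Tawn, 2014; Thibaud and Opitz, 2015; Huser et al., 2016). For the Brown–Resnick model, each event then contributes a normal probability with one dimension per censored site, and the normalizing constant is an integral over all sites. These integrals remain a major obstacle to applications (Huser et al., 2024).

De Fondeville and Davison (2018) extended censored likelihood to a few hundred sites by quasi-Monte Carlo integration. For larger grids and more general definitions of risk they proposed a weighted gradient score, later developed for models with many parameters by Lederer and Oesting (2023). This costs only a matrix inversion. However, every coordinate of the gradient generally involves every component of the event, so the weights cannot remove the influence of small values. Their simulations show that the error can be several times that of censored likelihood.

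Other approaches approximate the normal probabilities (Cao and Katzfuss, 2023), add a nugget and sample a latent field (Zhang et al., 2022; Shi et al., 2026), or train a neural estimator (Richards et al., 2024). General log-concave integration takes polynomial time (Lovász and Vempala, 2006), but of much higher degree than matrix inversion. Bhattacharyya et al. (2025) give polynomial sample bounds for learning censored Gaussian laws. We know of no method that combines exact censoring, the cost of a Gaussian likelihood, and an efficiency guarantee that is uniform in the number of sites.

This paper gives two such methods. The *reduced censored likelihood* discards nearly all censored sites and yet is almost fully efficient on arbitrarily fine grids. The *split score* needs no spatial structure and no integration. Its efficiency is bounded below on all grids in a fixed region when the semi-variogram is Hölder continuous. It loses at most a power of the logarithm of the dimension for any bounded semi-variogram, however ill-conditioned.

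Section 2 describes the model and the observations. Section 3 constructs the two methods and states the results, and Section 4 discusses their limits. Proofs are in the appendices.

## 2 Modelling censored exceedances

### 2.1 Pareto models associated to log-Gaussian vectors

Let $Z$ be a centred Gaussian vector in $\mathbb R^I$, $I\ge2$, with no degenerate non-zero contrast. Its semi-variogram matrix $\gamma$ has entries $\gamma_{ij}=\mathbb E(Z_i-Z_j)^2/2$ and is a continuously differentiable function of a parameter vector $\theta$. We write $\gamma_k$ for its $k$th column and $\mathbf 1$ for the vector of ones.

Margins are standardized, and $y$ denotes the componentwise logarithm of an event divided by a high reference level. The exponent measure $\nu=\nu_\theta$ is the image of $e^{-z}dz\times\mathbb P$, $z\in\mathbb R$, under
$$y_i=z+Z_i-Z_1-\gamma_{i1},\qquad i=1,\dots,I. \tag{1}$$
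It is homogeneous:
$$\int f(y+t\mathbf 1)\,\nu(dy)=e^t\int f\,d\nu,\qquad t\in\mathbb R. \tag{2}$$
For a set of sites $S$ and any $l\in S$, the margin of $\nu$ on $S$ has density (Engelke et al., 2015)
$$\lambda_\theta(y_S)=e^{-y_l}\,\phi\{(y_i-y_l+\gamma_{il})_{i\in S\setminus l};\Sigma\},\qquad \Sigma=(\gamma_{il}+\gamma_{jl}-\gamma_{ij})_{i,j\in S\setminus l}, \tag{3}$$
where $\phi(\cdot\,;\Sigma)$ is the centred normal density.

### 2.2 Risk functionals and censoring

Fix censoring levels $u_i\in[-\infty,\infty)$. The censored vector $c(y)$ has components $y_i$ if $y_i>u_i$, and $-\infty$ otherwise. A risk functional is a measurable map $r:[0,\infty)^I\to[0,\infty)$ that is nondecreasing in each coordinate and at most 1 near the origin. It need not be smooth, convex or homogeneous.

An event is *retained* if $r\{e^{c(y)}\}>1$. We then observe $O(y)=c(y)$ and put $S(y)=\{i:y_i>u_i\}$. Otherwise $O(y)$ takes a null value $\partial$ and $S(y)=\emptyset$. The choice $u=0$, $r=\max$ gives the usual censored likelihood. The choice $u=-\infty$ gives the uncensored $r$-exceedances of Dombry and Ribatet (2015).

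The set $S(y)$ increases with $y$. Moreover, for any known vector $v\ge0$, the observation $O(y-v)$ can be computed from $O(y)$.

The data are the non-null values of $O$ over a Poisson process with intensity $n\nu_\theta$. Their likelihood is proportional to
$$\exp\{-n\nu_\theta(O\ne\partial)\}\prod_{\text{events}}\lambda_\theta(y_S)\,\mathbb P_\theta(y_i\le u_i,\ i\notin S\mid y_S), \tag{4}$$
where the last factor is a normal probability of dimension $I-|S|$. Our methods use the data only through $O$. Like (4), they therefore remain valid whatever values the censored components take below their censoring levels.

### 2.3 Information and width

Let $q(y)$ be the $\theta$-derivative of the log-density of $\nu_\theta$. It is a quadratic polynomial in the contrasts of $y$, so $q(y+t\mathbf 1)=q(y)$. The Fisher information of (4) is $n\mathcal I(O)$, where
$$\alpha^T\mathcal I(O)\alpha=\sup_h\frac{(\int \alpha^Tq\,h\,d\nu)^2}{\int h^2\,d\nu}. \tag{5}$$
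The supremum is over non-zero square-integrable functions of $O$ that vanish at $\partial$. We assume that $\mathcal I(O)$ is positive definite, and write $\succeq$ for the usual ordering of symmetric matrices.

The *width* of $\gamma$ is $w=\mathbb E\max_iZ_i$. It always satisfies
$$w\le2\Big(\max_{i,j}\gamma_{ij}\,\log I\Big)^{1/2}. \tag{6}$$
For spatial models with sites $s_1,\dots,s_I\in[0,1]^d$, we consider the condition
$$\gamma_{ij}\le L\|s_i-s_j\|^\kappa,\qquad L\ge1,\quad 0<\kappa\le2, \tag{7}$$
which covers the anisotropic power semi-variograms used in practice. Under (7), Dudley's inequality gives $w\le C(d,\kappa)L^{1/2}$ for any number and arrangement of sites.

## 3 Inference without high-dimensional integration

### 3.1 Generalities

By (2) and (5), replacing $O(y)$ with $O(y-t\mathbf 1)$ multiplies the information by exactly $e^{-t}$, in every dimension. A thin layer above the threshold can therefore be given up at a known small cost. Both methods use this layer to choose sites that lie safely above the threshold, in such a way that the choice itself needs no correction.

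### 3.2 Reduced censored likelihood

#### 3.2.1 Definition and properties

Take $u=0$, an integer $m$ and a buffer $t>0$. Partition $[0,1]^d$ into $N=m^d$ equal cubes and designate one *coarse site* in each non-empty cube. For an event $y$, let $V(y)$ consist of

- all coarse sites, and
- all sites in cubes whose coarse site has a value above $t$.

Let $\tilde c(y)$ equal $c(y)$ on $V(y)$ and $-\infty$ elsewhere. The reduced observation is $T(y)=\tilde c(y)$ if $r\{e^{\tilde c(y)}\}>1$, and $T(y)=\partial$ otherwise. It is a function of $O(y)$. Define
$$\mathcal L_T(\theta)=\exp\{-n\nu_\theta(T\ne\partial)\}\prod_{\text{events}:\,T\ne\partial}\lambda_\theta(y_{S\cap V})\,\mathbb P_\theta(y_i\le0,\ i\in V\setminus S\mid y_{S\cap V}). \tag{8}$$

**Theorem 1.** *Assume (7), and let $\rho\ge0$ be such that $r(e^y)>1$ whenever $\min_iy_i>\rho$. Given $0<\varepsilon<1$ and $n\ge1$, take $t=\varepsilon/8$ and let $m$ be the least integer with*
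$$m^\kappa\ge C_1L\varepsilon^{-2}\{L+\rho+\log(n/\varepsilon)\},$$
*where $C_1$ is a sufficiently large constant depending only on $d$ and $\kappa$. Then, for every number and arrangement of sites:*

1. *the function $\mathcal L_T$ is the exact likelihood of the reduced data;*
2. *with probability at least $1-\varepsilon$, every normal probability in (8) has dimension at most $N$;*
3. *$\mathcal I(T)\succeq(1-\varepsilon)\,\mathcal I(O)$;*
4. *for any prior on parameters satisfying (7) and any loss with values in $[0,1]$, the Bayes risks based on the reduced and full censored data satisfy*
$$\mathcal R_T(n)\le\mathcal R_O\{(1-\varepsilon)n\}+\varepsilon.$$

The proof is in Appendix B. Part 1 is an instance of the ignorability of adaptive sampling designs (Rubin, 1976; Thompson and Seber, 1996), and holds for every $m$ and $t$. The substance of the theorem is that parts 2–4 hold together with $N$ independent of $I$. Part 3 is uniform over parameter directions, so it covers both parameters whose information diverges as the grid is refined and parameters whose information stays bounded. It also holds when both likelihoods are conditioned on their numbers of events.

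#### 3.2.2 The normalizing constant

If $r=\max$, then $T\ne\partial$ exactly when some coarse site exceeds zero. The constant in (8) is then the exponent function of at most $N$ sites, so existing censored likelihood software can be applied to the sites in $V$.

For other risk functionals, the derivative of $n\nu_\theta(T\ne\partial)$ is the expected derivative of the logarithm of the product in (8). It can be replaced in the likelihood equation by an average over $k$ independent simulated datasets. The equation stays unbiased, and its variance is multiplied by $1+1/k$, whatever the value of $I$.

### 3.3 The split score

We now drop (7) and allow arbitrary censoring levels. Choose $W\ge1+w$, for example from (6), and put
$$b=\frac1{2W},\qquad a=(1-b^2)^{1/2},\qquad\tau=b/a.$$
For a copy of $Z$ independent of the data, let
$$\Delta_i=\tau(Z_i-Z_1)-\tau^2\gamma_{i1},\qquad\Delta^*=\max_i\Delta_i,\qquad\Theta=\mathbb E e^{\Delta^*}.$$
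Let $\mathbb P^*$ be the law with density $e^{\Delta^*}/\Theta$ with respect to that of $Z$. Under $\mathbb P^*$, the vector $e^{\Delta-\Delta^*\mathbf 1}$ is a spectral function normalized by its maximum (Oesting et al., 2018). Appendix E gives an exact sampler.

For each event, independently, carry out the following steps.

1. Draw $Z$ from $\mathbb P^*$ and set $y^*=y+\Delta-\Delta^*\mathbf 1$. Since $y^*\le y$, the set $S^*=S(y^*)$ can be computed from $O(y)$ and contains only uncensored sites.
2. If $|S^*|<2$, return $\psi_\theta=0$. Otherwise let $l=\min S^*$ and form
$$v_i=b(y_i-y_l+\gamma_{i1}-\gamma_{l1})-a(Z_i-Z_l),\qquad i\in S^*\setminus l.$$
3. Take $\Sigma$ as in (3) for $S^*$, and let a dot denote differentiation with respect to a component of $\theta$. The corresponding component of $\psi_\theta$ is
$$\tfrac12\big\{v^T\Sigma^{-1}\dot\Sigma\Sigma^{-1}v-\operatorname{tr}(\Sigma^{-1}\dot\Sigma)\big\}-\eta\,(\dot\gamma_{il})_{i\in S^*\setminus l}^T\Sigma^{-1}v, \tag{9}$$
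where $\eta>0$ is a constant.

Apart from the weight $\eta$, expression (9) is an ordinary Gaussian score. Its expected cost is $O(I^3)$ per event and parameter, including simulation. The use of added Gaussian noise to separate selection from inference is due to Tian and Taylor (2018), Rasines and Young (2023) and Leiner et al. (2025). Here homogeneity allows the noise to be shifted downwards, so that no censored value is ever needed.

Define the sensitivity, variability and Godambe information by
$$K=\int\mathbb E^*(\psi_\theta q^T)\,d\nu,\qquad J=\int\mathbb E^*(\psi_\theta\psi_\theta^T)\,d\nu,\qquad G=K^TJ^{-1}K.$$

**Theorem 2.** *There are universal constants $c_0,c_1>0$ with the following property. Take $\eta=c_0W^{-3}$. For every dimension, semi-variogram, set of censoring levels and risk functional, $\int\mathbb E^*\psi_\theta\,d\nu_\theta=0$, the matrices $K$ and $J$ are invertible, and*
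$$G\succeq c_1W^{-8}\,\mathcal I(O).$$

The proof is in Appendix C. Its main step is an upper bound for the information in the full censored likelihood, including all the information carried by its normal probabilities and its normalizing constant.

Under (7), Theorem 2 gives an efficiency of at least $c(d,\kappa)L^{-4}$ on every grid. In general, (6) gives an efficiency of at least
$$c\,\Big(1+\max_{i,j}\gamma_{ij}\,\log I\Big)^{-4}.$$
This covers models with a nugget, graphical models and unstructured Hüsler–Reiss models, with no condition on eigenvalues.

Two modifications can only increase $G$. One is to average (9) over several draws. The other is to combine its two terms optimally by the generalized method of moments, which also removes the need to know $c_0$.

The matrix $G$ has its usual interpretation, as shown in Appendix D.

**Proposition.** *Fix $I$, $W$ and $\eta$ as above, and let $\theta$ be an interior parameter value. Let $\tilde\theta$ be an $n^{1/2}$-consistent estimator rounded to a grid of mesh $n^{-1/2}$, and let $\hat K$ be consistent for $K$. Then $\hat\theta=\tilde\theta+(n\hat K)^{-1}\sum_{\rm events}\psi_{\tilde\theta}$ satisfies*
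$$n^{1/2}(\hat\theta-\theta)\to\mathcal N(0,G^{-1})$$
*in distribution as $n\to\infty$.*

## 4 Discussion

High-dimensional integration is not intrinsic to censored inference for Brown–Resnick exceedances. On a fine grid, all but a bounded number of censored sites can be discarded with an arbitrarily small loss of information, and what remains is still a likelihood. Without spatial structure, the integrals can be removed entirely at a cost in efficiency controlled by the width alone.

The results have limits. Efficiency close to one is proved only under (7), which excludes a nugget of fixed size, and we do not claim that the exponent 8 in Theorem 2 is sharp. The constants have not been optimized and we report no numerical comparison, so practical choices of the tuning parameters remain to be studied. These choices affect efficiency, but not the exactness of (8) or the unbiasedness of (9). Finally, we assume standardized margins and independent events, and any misspecification above the threshold affects these methods as well as (4).

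## A Gaussian estimates

Let $D=\max_iZ_i-\min_iZ_i$, so that $\mathbb ED=2w$. Since $w\ge\mathbb E\max(Z_i,Z_j)=(\gamma_{ij}/\pi)^{1/2}$, Gaussian concentration (Boucheron et al., 2013, Chapter 5) gives
$$\gamma_{ij}\le\pi w^2,\qquad\mathbb Ee^{xD}\le\exp(2xw+\pi x^2w^2),\quad x\ge0. \tag{10}$$
A polynomial $p$ of degree at most two in Gaussian variables satisfies (Janson, 1997, Chapter 5)
$$\|p\|_k\le(k-1)\|p\|_2,\qquad k\ge2. \tag{11}$$
Minkowski's inequality, applied to the sum of squared coordinates, extends (11) to polynomials with values in a Euclidean space.

In Appendices B and C we fix a parameter direction $\alpha$. We write $q$ and $\psi$ for $\alpha^Tq$ and $\alpha^T\psi_\theta$, and $\dot\gamma$ for the derivative in that direction. The symbols $\mathcal I,K,J,G$ then denote the corresponding quadratic forms at $\alpha$.

## B Proof of Theorem 1

Constants $c,C$ in this appendix depend only on $d$ and $\kappa$. Norms are taken with respect to $\nu$ on $\mathcal A=\{\max_iy_i>0\}$, which contains every retained event. Put $U=Z-Z_1\mathbf 1-\gamma_1$. If $f\ge0$ is invariant under translation by multiples of $\mathbf 1$, integrating out $z$ in (1) gives
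$$\int_{\mathcal A}f\,d\nu=\mathbb E\{f(U)e^{\max U}\},\qquad\int_{\min y>\rho}f\,d\nu=e^{-\rho}\,\mathbb E\{f(U)e^{\min U}\}. \tag{12}$$
We have $\max U\le D$, $\min U\ge-D-\pi w^2$ and $w^2\le CL$. By (10), both $\mathbb Ee^{2\max U}$ and $\mathbb Ee^{-2\min U}$ are therefore at most $e^{CL}$.

**Exactness.** Fix a possible value $V_0$ of $V$. It contains all coarse sites, so the event $\{V=V_0,\ T\ne\partial\}$ is determined by the censored values on $V_0$. On this event, $T$ consists of precisely those values. Its intensity is thus the censored intensity of the margin on $V_0$. This proves part 1.

**A regular set of events.** Let $\pi(i)$ be the coarse site in the cube containing $s_i$, and set
$$\mathcal E=\{\max_i|y_i-y_{\pi(i)}|\le t\},\qquad\delta=\nu(\mathcal A\setminus\mathcal E).$$
Write $\Lambda=L+\rho+\log(n/\varepsilon)$ and $x=t^2m^\kappa/L$, so that $x\ge C_1\Lambda/64$. Since $\gamma^{1/2}$ is a metric,
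$$|\gamma_{i1}-\gamma_{\pi(i)1}|\le CLm^{-\kappa/2}=Ct(L/x)^{1/2}\le t/2$$
for large $C_1$.

Within one cube, the increments $Z_i-Z_{\pi(i)}$ have variance at most $Ct^2/x$. By Dudley's inequality (Boucheron et al., 2013, Chapter 13), their largest absolute value has mean at most $Ctx^{-1/2}$. Gaussian concentration and a union bound over the cubes give $\mathbb P(U\notin\mathcal E)\le m^de^{-cx}$. By (12) and the Cauchy–Schwarz inequality,
$$\delta\le e^{CL}m^{d/2}e^{-cx/2}.$$
As $\log m\le C(\log C_1+\Lambda)$, for any prescribed $C_2$ we can choose $C_1$ so that
$$\delta\le e^{-C_2\Lambda}. \tag{13}$$
In particular, $n\delta\le\varepsilon$ if $C_2\ge1$. On $\mathcal E$, every non-coarse site of $V$ is uncensored, and part 2 follows.

**Reconstruction at a higher threshold.** Put $O'(y)=O(y-2t\mathbf 1)$. On $\mathcal E$, every site with $y_i>2t$ belongs to $V$. Hence
$$O'=\Psi(T)\quad\text{on }\mathcal E, \tag{14}$$
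where $\Psi(\tilde c)=O(\tilde c-2t\mathbf 1)$ and $\Psi(\partial)=\partial$. The case $T=\partial$ uses the monotonicity of $r$.

By (2), the process of observations $O'$ at intensity $n\nu$ has the law of the process of observations $O$ at intensity $e^{-2t}n\nu$. Applying $\Psi$ to the reduced data and then thinning therefore reproduces the full censored experiment of size $(1-\varepsilon)n$, up to total variation distance $n\delta\le\varepsilon$. This operation does not depend on $\theta$, which proves part 4.

**Fourth moment of the score.** To prove part 3, we must show that the information is not concentrated on $\mathcal A\setminus\mathcal E$. On $\{\min y>\rho\}$ the event is retained and fully observed. Taking $h=q\,1\{\min y>\rho\}$ in (5) and using (12) gives
$$\mathcal I(O)\ge e^{-\rho}\,\mathbb E\{q(U)^2e^{\min U}\}.$$
By Hölder's inequality,
$$\mathbb Eq(U)^2\le\big[\mathbb E\{q(U)^2e^{\min U}\}\big]^{1/2}\{\mathbb Eq(U)^4\}^{1/4}\big(\mathbb Ee^{-2\min U}\big)^{1/4}.$$
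With (11), this yields $\mathbb Eq(U)^2\le e^{CL+\rho}\mathcal I(O)$. Also, $\|q\|_4^4\le\{\mathbb Eq(U)^8\,\mathbb Ee^{2\max U}\}^{1/2}$ by (12). A second use of (11) gives
$$\|q\|_4^2\le e^{CL+\rho}\,\mathcal I(O). \tag{15}$$

**Information.** Let $s$ and $s'$ be the orthogonal projections of $q$ onto the functions of $O$ and of $O'$, respectively, that vanish at $\partial$. Then $\|s\|_2^2=\mathcal I(O)$ and $\|s'\|_2^2=e^{-2t}\mathcal I(O)$. The two spaces are nested, and $s'$ is a conditional expectation multiplied by an indicator, so
$$\|s-s'\|_2^2\le2t\,\mathcal I(O),\qquad\|s'\|_4\le\|q\|_4.$$
Write $s'=g(O')$. For $k>0$, put $g_k=g\,1\{|g|\le k\}$ and $h=g_k\{\Psi(T)\}$. By (14),
$$\|s'-h\|_2\le\|q\|_4^2/k+2k\delta^{1/2}.$$
Minimizing over $k$ bounds the square of this distance by $8\delta^{1/2}\|q\|_4^2$. Since $h$ is a function of $T$ that vanishes at $\partial$, Pythagoras' theorem and (15) give
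$$\mathcal I(O)-\mathcal I(T)\le\inf_k\|s-h\|_2^2\le\big(4t+16\,\delta^{1/2}e^{CL+\rho}\big)\,\mathcal I(O).$$
The factor in parentheses is at most $\varepsilon$ when $C_2$ in (13) is large enough. This proves part 3.

The same argument applies with $q$ replaced by $q$ minus any constant. Minimizing over that constant gives the result for the likelihoods conditioned on their numbers of events. $\square$

## C Proof of Theorem 2

All constants in this appendix are universal.

### C.1 Notation

Let $H$ be the space of vectors in $\mathbb R^I$ whose coordinates sum to zero, with inner product $\langle x,x'\rangle=-x^T\gamma x'$ and norm $|\cdot|$. If $e_i$ are the coordinate vectors, then $|e_i-e_j|^2=2\gamma_{ij}$. Let $H_S$ be the subspace of vectors supported on $S$, and $\Pi_S$ the orthogonal projection onto it.

Define a self-adjoint operator $A$ and vectors $\mu_k\in H$ by
$$\langle x,Ax'\rangle=-x^T\dot\gamma x',\qquad\langle x,\mu_k\rangle=-x^T\dot\gamma_k.$$
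Then
$$\mu_k-\mu_l=A(e_k-e_l). \tag{16}$$
Write $A_S=\Pi_SA\Pi_S$ and $q_A(x)=\tfrac12(\langle x,Ax\rangle-\operatorname{tr}A)$.

For $\sigma>0$, let $\nu_\sigma$ be the measure of
$$y_i=z+\sigma\langle e_i-e_1,\xi\rangle-\sigma^2\gamma_{i1}, \tag{17}$$
where $z$ has measure $e^{-z}dz$ and $\xi$ is standard normal in $H$. Each $\nu_\sigma$ satisfies (2), and $\nu_1=\nu$. Under $\nu$, the usual formula for a Gaussian score gives
$$q=q_A(\xi)+\langle\mu_1,\xi\rangle. \tag{18}$$

We use three set functions, which are nonnegative, increasing, and zero at $\emptyset$:
$$Q(S)=\operatorname{tr}A_S^2,\qquad M(S)=\max_{k\in S}|\Pi_S\mu_k|^2,\qquad F(S)=Q(S)+W^{-2}M(S).$$
For any set function $g$ with these properties, write $[g]_\sigma=\int g\{S(y)\}\,\nu_\sigma(dy)$. We shall prove that
$$\mathcal I(O)\le CW^4[F]_1,\qquad G\ge cW^{-4}[F]_1. \tag{19}$$

### C.2 Three lemmas

**Lemma 1.** *If $0\le\sigma'^2-\sigma^2\le W^{-2}$, then $c[g]_\sigma\le[g]_{\sigma'}\le C[g]_\sigma$.*

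*Proof.* Put $x=(\sigma'^2-\sigma^2)^{1/2}$. The measure $\nu_{\sigma'}$ is obtained from $\nu_\sigma$ by adding the independent vector $X=x(Z-Z_1\mathbf 1)-x^2\gamma_1$. Monotonicity and (2) give
$$\mathbb Ee^{\min X}\,[g]_\sigma\le[g]_{\sigma'}\le\mathbb Ee^{\max X}\,[g]_\sigma.$$
By (10) and Jensen's inequality, the two factors are at least $e^{-1-\pi}$ and at most $e^{2+\pi}$, respectively. $\square$

From now on let $\sigma\in\{1,1/a\}$ and $\sigma_0=(\sigma^2-b^2)^{1/2}$. Lemma 1 shows that $[g]_\sigma$, $[g]_{\sigma_0}$ and $[g]_1$ agree up to universal factors.

For $y^\circ\in\mathbb R^I$, let $k=k(y^\circ)$ be the least index maximizing $y_i^\circ-u_i$. This index is unchanged by translation along $\mathbf 1$, and it belongs to $S(y^\circ+j\mathbf 1)$ whenever that set is non-empty. For $\zeta$ standard normal in $H$, define
$$Y_i=y_i^\circ+b\langle e_i-e_k,\zeta\rangle-b^2\gamma_{ik}. \tag{20}$$
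In the next two lemmas, $\mathbb E$ integrates over $\zeta$.

**Lemma 2.** *Let $h$ and $\beta$ be real- and $H$-valued functions that are square integrable under $\nu_\sigma$ and vanish when $S(y)=\emptyset$. Then, for any $f\ge0$,*
$$\int f\,d\nu_\sigma=\int\mathbb Ef(Y)\,\nu_{\sigma_0}(dy^\circ), \tag{21}$$
$$\int\langle\beta,A\xi/\sigma+\mu_1\rangle\,d\nu_\sigma=\int\mathbb E\langle\beta(Y),A\zeta/b+\mu_k\rangle\,\nu_{\sigma_0}(dy^\circ), \tag{22}$$
*and, when $\sigma=1$,*
$$\int qh\,d\nu=\int\mathbb E\big[\{q_A(\zeta)/b^2+\langle\mu_k,\zeta\rangle/b\}\,h(Y)\big]\,\nu_{\sigma_0}(dy^\circ). \tag{23}$$

*Proof.* First replace $k$ by 1. In (17), write $\sigma\xi=\sigma_0\xi^\circ+b\zeta$ with independent standard normal vectors $\xi^\circ$ and $\zeta$. This gives (21). Identities (22) and (23) follow from
$$\mathbb E(\zeta\mid\xi)=b\xi/\sigma,\qquad\mathbb E\{q_A(\zeta)\mid\xi\}=(b/\sigma)^2q_A(\xi).$$

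Now restrict each right-hand side to $\{k(y^\circ)=k\}$, and put $x=e_k-e_1$. This set is invariant under translation along $\mathbf 1$. By (2), we may subtract $b\langle x,\zeta\rangle-b^2\gamma_{k1}$ from every coordinate of $y^\circ$, provided we multiply the integrand by
$$\exp\big(b\langle x,\zeta\rangle-b^2|x|^2/2\big).$$
This factor is the Gaussian likelihood ratio for the shift $\zeta\mapsto\zeta+bx$. Since
$$\langle e_i-e_k,x\rangle=\gamma_{i1}-\gamma_{ik}-\gamma_{k1},$$
the shifted argument of $f$, $\beta$ or $h$ is exactly (20).

By (16), the shift turns $A\zeta/b+\mu_1$ into $A\zeta/b+\mu_k$. It turns $q_A(\zeta)/b^2+\langle\mu_1,\zeta\rangle/b$ into the polynomial in (23), plus the constant
$$\tfrac12\langle x,Ax\rangle+\langle\mu_1,x\rangle=\dot\gamma_{1k}-\dot\gamma_{1k}=0.$$
Summing over $k$ completes the proof. $\square$

For $j=0,1,\dots$, put $S_j=S(y^\circ+j\mathbf 1)$, and let $\mathcal G_j$ be the $\sigma$-field generated by $\Pi_{S_j}\zeta$. The next lemma has a scalar case and a vector case. Let $\mathcal H_j$ denote the square-integrable $\mathcal G_j$-measurable variables with values in $\mathbb R$ in the scalar case, and in $H_{S_j}$ in the vector case.

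**Lemma 3.** *Let $f$ be a function of $O(y)$ that vanishes at $\partial$, and is either real-valued or satisfies $f(y)\in H_{S(y)}$. Let $p$ be a polynomial in $\zeta$ of degree at most two, real- or $H$-valued accordingly, which may depend on $y^\circ$. Let $p_j$ be its orthogonal projection onto $\mathcal H_j$. If $\mathbb E|p_j|^2\le g(S_j)$ for all $j$ and $y^\circ$, then*
$$\Big|\int\mathbb E\langle p,f(Y)\rangle\,d\nu_{\sigma_0}\Big|\le C\Big([g]_1\int|f|^2\,d\nu_\sigma\Big)^{1/2}.$$

*Proof.* Fix $y^\circ$ and take norms over $\zeta$. Let $D$ be the range of the variables $\langle e_i-e_1,\zeta\rangle$, and set $E_j=\{bD\le j\}$. By (10), $\mathbb P(E_j^c)\le Ce^{-4j}$.

On $E_j$ we have $Y\le y^\circ+j\mathbf 1$. If $S_j$ is empty, it follows that $f(Y)=0$ on $E_j$. Otherwise all sites outside $S_j$ are censored on $E_j$, and $Y_{S_j}$ is $\mathcal G_j$-measurable because $k\in S_j$. In both cases, $f(Y)$ agrees on $E_j$ with the $\mathcal G_j$-measurable variable $f_j$ obtained by setting the coordinates outside $S_j$ to $-\infty$. In the vector case, $f_j\in H_{S_j}$.

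The sets $S_j$ are eventually constant, and the events $E_j$ increase to the whole space. Hence $f(Y)\in\mathcal H_j$ for large $j$, and
$$\mathbb E\langle p,f(Y)\rangle=\mathbb E\langle p_0,f(Y)\rangle+\sum_{j\ge0}\mathbb E\langle d_j,f(Y)\rangle,\qquad d_j=p_{j+1}-p_j.$$
Each $d_j$ is a polynomial of degree at most two, is orthogonal to $\mathcal H_j$, and satisfies $\|d_j\|_2\le\|p_{j+1}\|_2$.

We split the $j$th term according to $E_j$. By Hölder's inequality, the contribution of $E_j^c$ is bounded in absolute value by
$$\|f(Y)\|_2\,\|d_j\|_4\,\mathbb P(E_j^c)^{1/4}. \tag{24}$$
For the contribution of $E_j$, orthogonality gives $\mathbb E(\langle d_j,f_j\rangle\mid\mathcal G_j)=0$. Bounding a conditional covariance by the product of standard deviations therefore gives
$$\big|\mathbb E(\langle d_j,f_j\rangle1_{E_j}\mid\mathcal G_j)\big|\le|f_j|\,\mathbb P(E_j\mid\mathcal G_j)^{1/2}\,\big\{\mathbb E(|d_j|^2\mid\mathcal G_j)\,\mathbb P(E_j^c\mid\mathcal G_j)\big\}^{1/2}.$$
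Now $\mathbb E\{|f_j|^2\,\mathbb P(E_j\mid\mathcal G_j)\}\le\|f(Y)\|_2^2$. Two applications of the Cauchy–Schwarz inequality bound this contribution by (24) as well.

Using (11), we conclude that
$$|\mathbb E\langle p,f(Y)\rangle|\le C\,\|f(Y)\|_2\sum_{j\ge0}e^{-j}g(S_j)^{1/2}.$$
Integrate over $y^\circ$ and apply the Cauchy–Schwarz inequality to each term. By (2), $\int g(S_j)\,d\nu_{\sigma_0}=e^j[g]_{\sigma_0}$, so the resulting series converges. Equation (21) and Lemma 1 finish the proof. $\square$

### C.3 Upper bound for the censored information

Take $\sigma=1$, and let $p$ be the polynomial in braces in (23). Its projection is
$$p_j=q_{A_{S_j}}(\zeta)/b^2+\langle\Pi_{S_j}\mu_k,\zeta\rangle/b.$$
Since $k\in S_j$ whenever $S_j$ is non-empty,
$$\mathbb Ep_j^2\le\frac{Q(S_j)}{2b^4}+\frac{M(S_j)}{b^2}\le8W^4F(S_j).$$
Equations (5) and (23), with Lemma 3, give the first inequality in (19).

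### C.4 Distribution of the split score

Represent the event $y$ by $\xi$ as in (17). Represent the auxiliary vector, before tilting, by $Z_i-Z_1=\langle e_i-e_1,\zeta\rangle$. Then
$$P=a\xi+b\zeta,\qquad R=b\xi-a\zeta$$
are independent standard normal vectors, and $\xi=aP+bR$. Since $1+\tau^2=a^{-2}$, the vector $y+\Delta$ has the representation (17) with $\sigma=1/a$ and with $P$ in place of $\xi$.

The vector $R$ is unchanged when $y$ is translated along $\mathbf 1$. By (2), the tilt $e^{\Delta^*}$ therefore cancels the shift $-\Delta^*\mathbf 1$:
$$\int\mathbb E^*f(y^*,R)\,\nu(dy)=\Theta^{-1}\int\mathbb Ef(y+\Delta,R)\,\nu(dy)=\Theta^{-1}\int\mathbb Ef(y',R)\,\nu_{1/a}(dy'). \tag{25}$$
In the last expression, $R$ is standard normal and independent of $y'$. Also $1\le\Theta\le C$, by (10).

The residuals in Section 3.3 are $v_i=\langle e_i-e_l,R\rangle$. Put $\beta(y)=\Pi_{S(y)}\mu_{l(y)}$ with $l(y)=\min S(y)$, and $\beta(y)=0$ if $S(y)$ is empty. Then (9) reads
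$$\psi=q_{A_{S(y^*)}}(R)+\eta\,\langle\beta(y^*),R\rangle.$$
By (25), $\psi$ has mean zero. Writing $\bar Q=[Q]_{1/a}$ and $B=\int|\beta|^2\,d\nu_{1/a}$, we also obtain
$$\Theta J=\tfrac12\bar Q+\eta^2B. \tag{26}$$

Substitute $\xi=aP+bR$ in (18). The terms involving $R$ are $b^2q_A(R)+b\langle aAP+\mu_1,R\rangle$. Since $P$ is a function of the contrasts of $y^*$, equation (25) gives
$$\Theta K=\tfrac12b^2\bar Q+\eta b\int\langle\beta,aAP+\mu_1\rangle\,d\nu_{1/a}. \tag{27}$$

### C.5 Lower bound for the Godambe information

Apply (22) with $\sigma=1/a$, and let $l=l(Y)$. By (16), (21) and the identity $\langle\beta(Y),\mu_l\rangle=|\beta(Y)|^2$, the integral in (27) equals
$$B+b^{-1}\int\mathbb E\langle\beta(Y),A\zeta\rangle\,d\nu_{\sigma_0}+\int\mathbb E\langle\beta(Y),A(e_k-e_l)\rangle\,d\nu_{\sigma_0}. \tag{28}$$

For the second term, use the vector case of Lemma 3 with $p=A\zeta$. Its projections are $A_{S_j}\zeta$, with mean square $Q(S_j)$. The term is thus at most $CW(B\bar Q)^{1/2}$ in absolute value.

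For the third term, let $j=\lceil bD\rceil$, which depends only on $\zeta$. If $\beta(Y)\ne0$, then $\beta(Y)\in H_{S_j}$ and $k,l\in S_j$. By (10), the integrand is bounded in absolute value by
$$|\beta(Y)|\,Q(S_j)^{1/2}(2\pi)^{1/2}w.$$
By (2), (10) and Lemma 1, $\int\mathbb EQ(S_j)\,d\nu_{\sigma_0}=\mathbb E(e^j)\,[Q]_{\sigma_0}\le C\bar Q$. The third term is therefore also at most $CW(B\bar Q)^{1/2}$ in absolute value.

Hence (28) is at least $B-C_3W(B\bar Q)^{1/2}$ for a universal $C_3\ge1$. Since $bW=1/2$,
$$\eta bC_3W(B\bar Q)^{1/2}\le\frac{b^2\bar Q}4+\frac{\eta^2C_3^2B}{4b^2}.$$
Take $c_0=1/(4C_3^2)$. The last term then equals $\eta bB/2$, and (26) and (27) give
$$\Theta K\ge\tfrac14b^2\bar Q+\tfrac12\eta bB\ge cW^{-2}(\bar Q+W^{-2}B),\qquad\Theta J\le\bar Q+W^{-2}B.$$

By (16) and (10), $M\{S(y)\}\le2|\beta(y)|^2+4\pi W^2Q\{S(y)\}$. Lemma 1 then gives $\bar Q+W^{-2}B\ge c[F]_1$, and so
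$$K^2/J\ge cW^{-4}[F]_1.$$

By Section C.3 and the positive definiteness of $\mathcal I(O)$, we have $[F]_1>0$ in every non-zero direction. Thus $K>0$ in every such direction, and then $J>0$ by the Cauchy–Schwarz inequality, so both matrices are invertible. Finally, in matrix notation,
$$\alpha^TG\alpha=(K\alpha)^TJ^{-1}(K\alpha)\ge\frac{(\alpha^TK\alpha)^2}{\alpha^TJ\alpha}.$$
This proves the second inequality in (19), and the theorem follows. $\square$

## D Proof of the Proposition

We use Le Cam's discretization argument. With probability arbitrarily close to one, $\tilde\theta$ takes one of a bounded number of deterministic values $\theta_n=\theta+O(n^{-1/2})$. It suffices to treat each such sequence.

The tilted law of the contrasts of $Z$ is continuous in $\theta$ in total variation. The draws at $\theta_n$ and at $\theta$ can therefore be coupled, event by event, to agree with probability tending to one. For fixed $Z$, expression (9) is continuous at $\theta$ for almost every $y$, because the boundary of an increasing set has Lebesgue measure zero. Its fourth moments are locally bounded. Hence $\psi_{\theta_n}\to\psi_\theta$ in mean square under the coupling.

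Unbiasedness at $\theta_n$ and dominated convergence give
$$\int\mathbb E^*\psi_{\theta_n}\,d\nu_\theta=\int\mathbb E^*\psi_{\theta_n}\,d(\nu_\theta-\nu_{\theta_n})=-K(\theta_n-\theta)+o(n^{-1/2}).$$
The variance formula for Poisson sums now yields
$$n^{-1/2}\sum\psi_{\theta_n}=n^{-1/2}\sum\psi_\theta-Kn^{1/2}(\theta_n-\theta)+o_p(1).$$
Thus $n^{1/2}(\hat\theta-\theta)=K^{-1}n^{-1/2}\sum\psi_\theta+o_p(1)$. The central limit theorem gives the limiting covariance $K^{-1}J(K^{-1})^T=G^{-1}$. $\square$

## E Simulation of the perturbation

The following rejection sampler uses the proposal of Dombry et al. (2016).

1. Choose $j$ uniformly from $\{1,\dots,I\}$.
2. Generate the Gaussian vector $(Z_i-Z_1)_i$ with its usual covariance and with means $\tau(\gamma_{i1}+\gamma_{j1}-\gamma_{ij})$, and compute $\Delta$.
3. Accept with probability $e^{\Delta^*}/\sum_ie^{\Delta_i}$. Otherwise return to step 1.

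The proposal has density $I^{-1}\sum_ie^{\Delta_i}$ with respect to the untilted law, so an accepted draw has law $\mathbb P^*$. The acceptance probability is $\Theta/I\ge1/I$. After one Cholesky factorization each proposal costs $O(I^2)$ operations, so the expected cost is $O(I^3)$.
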